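\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\TT}{\mathscr T}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\Kb}{\mathsf K^{\mathrm b}}
\newcommand{\cc}{\vec c}
\newcommand{\x}{\vec x}
\newcommand{\y}{\vec y}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sHom}{\mathscr Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
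\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\begin{document}

\title{A short proof of the tilting theorem for orders on $\P^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Lerner proved that a Geigle-Lenzing order on $\P^d$ has a tilting bundle and has global dimension $d$. We prove this by one induction on $d$, based on a two-term resolution and Hilbert's syzygy theorem. The global dimension is obtained as a consequence of generation, and Beilinson's theorem is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an arbitrary field. For an order $\Lambda$, we write $\md\Lambda$ for the category of coherent left $\Lambda$-modules.

The projective space $\P^d$ has a tilting bundle by Beilinson \cite{Be}, and so do the weighted projective lines of Geigle and Lenzing \cite{GL}. Both are examples of the \emph{Geigle-Lenzing} (\emph{GL}) \emph{projective spaces} of Herschend, Iyama, Minamoto and Oppermann \cite{HIMO}. Iyama and Lerner \cite{IL} described these spaces by sheaves of algebras on $\P^d$, called \emph{GL orders}:

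\begin{theorem}[Theorem \ref{equivalence}]
If a GL projective space $\X$ and a GL order $\Lambda$ have the same type, then $\coh\X\simeq\md\Lambda$.
\end{theorem}

An object $T\in\md\Lambda$ is called \emph{tilting} if it has the two properties below.
\begin{itemize}
\item Rigidity: $\Ext^q_\Lambda(T,T)=0$ for $q>0$.
\item Generation: the thick subcategory $\thick T$ generated by $T$ is all of $\Db(\md\Lambda)$.
\end{itemize}
The purpose of this note is to simplify the proof of the main theorem of \cite{IL}:

\begin{theorem}[Theorem \ref{main}]\label{intro}
For every GL order $\Lambda$ on $\P^d$, the following hold.
\begin{itemize}
\item[(a)] The category $\md\Lambda$ contains an explicit tilting bundle $T$.
\item[(b)] The triangulated categories $\Db(\md\Lambda)$ and $\Db(\md\End_\Lambda(T))$ are equivalent.
\item[(c)] The global dimension of $\Lambda$ is $d$.
\end{itemize}
\end{theorem}

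The work lies in generation and in (c). The proof in \cite{IL} first applies Beilinson's theorem on every intersection of the weighted hyperplanes, to show that no nonzero module is orthogonal to $T$. It then finds the global dimension from local projective resolutions, a bound on the supports of Ext sheaves and a spectral sequence. Finally it deduces generation from results on contravariantly finite subcategories.

The tilting bundle was found independently in \cite[Theorem 6.1.2]{HIMO}, extending special cases in \cite{Ba,IU1}. As I recall it, the treatment there uses Koszul complexes and an Orlov-type decomposition, together with a separate proof that $\X$ is regular. Lerner and Oppermann \cite{LO} treat more general base varieties by iterated recollements. They obtain a different tilting object and use Serre duality for the order.

We build every module directly from the summands of $T$. Modules supported on the weighted hyperplanes are obtained by induction on $d$, since a quotient of two consecutive summands of $T$ gives each generator in dimension $d-1$. Off the hyperplanes $\Lambda$ is a matrix algebra, so Hilbert's theorem does the rest. Part (c) then follows because the columns of $\Lambda$ are dual to its rows. None of the tools in the previous two paragraphs is needed.

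The bundle $T$ and the rigidity computation are those of \cite{IL}, and Section 3 is a condensed form of the argument given there. Separating a weighted divisor from its complement is the idea behind the semiorthogonal decomposition of a root stack due to Ishii and Ueda \cite[Proposition 6.1]{IU2}, and behind \cite{LO}. Induction by hyperplane sections on $\P^d$ itself is folklore. The last step for (c) is the classical argument that a finite global dimension equals the self-injective dimension. What is offered here is the direct induction of Section \ref{generation} and the deduction of (c) from it.

\section{Tilting bundles on orders}

Let $d\ge0$, $\O=\O_{\P^d}$ and $\otimes=\otimes_\O$. Fix $n\ge0$ hyperplanes $L_i=\{\ell_i=0\}$ and integers $p_i\ge1$, for $1\le i\le n$. We require general position:

\begin{assumption}\label{general}
Any set of at most $d+1$ of the linear forms $\ell_1,\dots,\ell_n$ is linearly independent.
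\end{assumption}

For $d=0$ this says that the $\ell_i$ are nonzero, and the $L_i$ are then empty.

Number rows and columns from $0$. Define a sheaf of matrix algebras $\Lambda_i$ and, for $a\in\Z$, a column $P_i(a)\in\md\Lambda_i$ by
\[
\Lambda_i:=\Bigl(\O\bigl(\fl{\tfrac{r-s}{p_i}}L_i\bigr)\Bigr)_{0\le r,s<p_i},
\qquad
P_i(a):=\Bigl(\O\bigl(\fl{\tfrac{r+a}{p_i}}L_i\bigr)\Bigr)_{0\le r<p_i}.
\]
Thus $\Lambda_i$ has entries $\O(-L_i)$ above the diagonal and $\O$ elsewhere, and its $s$-th column is $P_i(-s)$. We have $P_i(a-1)\subset P_i(a)$ and $P_i(a+p_i)=P_i(a)\otimes\O(L_i)$.

The \emph{GL order} of \emph{type} $(L_i,p_i)_{1\le i\le n}$ is
\[\Lambda:=\Lambda_1\otimes\cdots\otimes\Lambda_n.\]
Its rows and columns are indexed by $B:=\prod_i\{0,\dots,p_i-1\}$. For $s\in B$, let $e_s$ be the corresponding diagonal idempotent.

Let $\L$ be the abelian group with generators $\x_1,\dots,\x_n,\cc$ and relations $p_i\x_i=\cc$. It is partially ordered, with positive cone the monoid generated by these elements. Put $\vec s:=\sum_is_i\x_i$ for $s\in B$. The elements $\vec s$ form a set of representatives of $\L/\Z\cc$. For $\x=l\cc+\sum_ia_i\x_i$, put
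\[
P(\x):=P_1(a_1)\otimes\cdots\otimes P_n(a_n)\otimes\O(l),
\qquad
\fl{\x}:=l+\sum_i\fl{a_i/p_i}.
\]
Neither the isomorphism class of $P(\x)$ nor the integer $\fl\x$ depends on the expression for $\x$. The map $\x\mapsto\fl\x$ preserves order, and $\fl\x\ge0$ implies $\x\ge0$. Every element of $\L$ has the form $l\cc-\vec s$, and
\begin{equation}\label{columns}
P(l\cc-\vec s)\simeq\Lambda e_s\otimes\O(l).
\end{equation}
So each $P(\x)$ is locally projective over $\Lambda$. These are the modules called $P(\x)$ in \cite{IL}. We write $P:=P(0)=\Lambda e_0$.

\begin{theorem}\label{main}
Let $\Lambda$ be a GL order on $\P^d$ and let $T:=\bigoplus_{0\le\x\le d\cc}P(\x)$.
\begin{itemize}
\item[(a)] $T$ is a tilting bundle.
\item[(b)] There is a triangle equivalence $\Db(\md\Lambda)\simeq\Db(\md\End_\Lambda(T))$.
\item[(c)] $\Ext^q_\Lambda(M,N)=0$ for all $M,N\in\md\Lambda$ and $q>d$, and this fails for $q=d$.
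\end{itemize}
\end{theorem}

Here $\Ext^q_\Lambda(M,N)=\Hom_{\Db(\md\Lambda)}(M,N[q])$. An adjoint pair of exact functors stays adjoint on bounded derived categories, and hence is adjoint for every $\Ext^q$. We use the following classical facts about a coherent sheaf $F$ on $\P^d$.
\begin{itemize}
\item[(F1)] $H^q(\O(l))=0$ if $q>0$ and $l\ge-d$. Also $H^0(\O)\simeq k\simeq H^d(\O(-d-1))$, and $H^0(\O(l))=0$ if $l<0<d$ \cite[III.5.1]{Ha}.
\item[(F2)] $H^q(F)=0$ and $\Ext^q_\O(F,\O(l))=0$ for $q>d$ and all $l$ \cite[III.2.7, III.7.1]{Ha}.
\item[(F3)] $F$ has a finite resolution by finite direct sums of sheaves $\O(l)$ (Hilbert's syzygy theorem).
\end{itemize}

\subsection{Proof of the rigidity condition}

\begin{lemma}\label{ext}
Let $\x,\y\in\L$.
\begin{itemize}
\item[(a)] $\Ext^q_\Lambda(P(\x),-)$ vanishes on $\md\Lambda$ for $q>d$.
\item[(b)] $\Ext^q_\Lambda(P(\x),P(\y))\simeq H^q(\O(\fl{\y-\x}))$ for all $q$.
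\end{itemize}
\end{lemma}

\begin{proof}
Write $\x=l\cc-\vec s$. The exact functor $\Lambda e_s\otimes-\colon\coh\P^d\to\md\Lambda$ is left adjoint to the exact functor $M\mapsto e_sM$. By \eqref{columns} we get
\[\Ext^q_\Lambda(P(\x),M)\simeq H^q(e_sM\otimes\O(-l)).\]
Now (a) follows from (F2). Part (b) follows from $e_sP(\y)\simeq\O(\fl{\y+\vec s})$, which holds by definition.
\end{proof}

If $0\le\x,\y\le d\cc$, then $\y-\x\ge-d\cc$, so $\fl{\y-\x}\ge-d$. Hence $T$ is rigid by Lemma \ref{ext}(b) and (F1).

\subsection{Proof of the generation condition}\label{generation}

Let $\TT$ be the smallest full triangulated subcategory of $\Db(\md\Lambda)$ which is closed under isomorphisms and contains $P(\x)$ for $0\le\x\le d\cc$. As $\TT\subset\thick T$, the next statement completes the proof of Theorem \ref{main}(a).

\begin{proposition}\label{generate}
$\TT=\Db(\md\Lambda)$.
\end{proposition}

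\begin{proof}
We use induction on $d$. We may assume $n\ge1$, since for $n=0$ adding a hyperplane of weight $1$ changes neither $\Lambda$ nor $T$. Put $D:=L_1\cup\dots\cup L_n$.

\smallskip
\emph{Step 1: every $M\in\md\Lambda$ supported on $D$ lies in $\TT$.}

For $d=0$ the set $D$ is empty, so let $d\ge1$. Fix $i$. The forms $\ell_j$ with $j\ne i$ restrict to forms satisfying Assumption \ref{general} on $L_i\simeq\P^{d-1}$. Therefore
\[\Lambda':=\Bigl(\bigotimes_{j\ne i}\Lambda_j\Bigr)\Big|_{L_i}\]
is a GL order on $\P^{d-1}$. Denote its modules by $P'(\y)$, where $\y$ is a combination of $\cc$ and the $\x_j$ with $j\neq i$.

Sections of $\Lambda_i$ become lower triangular when their entries are restricted to $L_i$. Taking the diagonal entries thus gives a surjection of algebras $\Lambda_i\to(\O_{L_i})^{p_i}$, and hence a surjection
\[\Lambda\to\Lambda'\times\dots\times\Lambda'\qquad(p_i\text{ factors}).\]
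Call its kernel $K_i$. Then $K_i^{2p_i}\subset\O(-L_i)\Lambda$. Indeed, a product of $p_i$ strictly lower triangular matrices is zero, so a product of $2p_i$ sections of the kernel of $\Lambda_i\to(\O_{L_i})^{p_i}$ has all its entries in $\O(-2L_i)$.

It follows that $M$ is killed by a product of the ideals $K_1,\dots,K_n$, with repetitions. So $M$ has a finite filtration in which each factor is killed by some $K_i$. We may therefore assume that $M$ is a module over $(\Lambda')^{p_i}$, and, after splitting it into summands, that $\Lambda$ acts through just one of the factors $\Lambda'$. Say this factor comes from the diagonal entry $p_i-m$, where $1\le m\le p_i$.

The columns $P_i(m-1)\subset P_i(m)$ differ only in row $p_i-m$. Their quotient $Q$ is a line bundle on $L_i$, on which $\Lambda_i$ acts through that same diagonal entry. Hence $M$ lies in the essential image of the exact functor
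\[\Phi:=-\otimes_{\O_{L_i}}Q\colon\md\Lambda'\to\md\Lambda.\]
Tensoring $0\to P_i(m-1)\to P_i(m)\to Q\to0$ with the locally free factors of $P(\y)$ other than the $i$-th gives
\begin{equation}\label{key}
0\to P(\y+(m-1)\x_i)\to P(\y+m\x_i)\to\Phi(P'(\y))\to0.
\end{equation}
If $0\le\y\le(d-1)\cc$, then the first two terms are summands of $T$, because $0\le(m-1)\x_i\le m\x_i\le\cc$. So $\Phi(P'(\y))\in\TT$. By induction these $P'(\y)$ generate $\Db(\md\Lambda')$ as a triangulated category. Thus $\Phi$ takes all of $\Db(\md\Lambda')$ into $\TT$, and $M\in\TT$.

\smallskip
\emph{Step 2: every $M\in\md\Lambda$ lies in $\TT$.}

Applying Step 1 to kernels and cokernels, we see that if a morphism $N\to N'$ in $\md\Lambda$ is invertible outside $D$, then $N\in\TT$ if and only if $N'\in\TT$.

For each $l\in\Z$, one of $P$ and $P\otimes\O(lL_1)$ contains the other, and they agree outside $D$. Since $P\in\TT$, we get $P\otimes\O(l)\in\TT$. By (F3), $P\otimes F\in\TT$ for every $F\in\coh\P^d$. Finally, the multiplication map
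\[P\otimes e_0M=\Lambda e_0\otimes e_0M\to M\]
is invertible outside $D$, where $\Lambda$ is a full matrix algebra over $\O$. Therefore $M\in\TT$.

Since modules generate $\Db(\md\Lambda)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
This is the usual tilting argument. Put $E:=\End_\Lambda(T)$, composing maps from left to right. By rigidity and induction on the length of complexes, the natural functor $\Kb(\add T)\to\Db(\md\Lambda)$ is fully faithful. It is dense by Proposition \ref{generate}. Also $\Hom_\Lambda(T,-)$ gives an equivalence $\add T\simeq\proj E$.

By Lemma \ref{ext}(b) and (F1), each summand $P(\x)$ of $T$ has endomorphism ring $k$, and a nonzero map $P(\x)\to P(\y)$ between summands exists only if $\x\le\y$. (For $d=0$ there is just one summand.) So $E$ is a finite dimensional algebra with an acyclic quiver, and has finite global dimension. Hence
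\[\Db(\md\Lambda)\simeq\Kb(\proj E)\simeq\Db(\md E).\qedhere\]
\end{proof}

\subsection{Proof of the formula for the global dimension}

\begin{lemma}\label{injective}
$\Ext^q_\Lambda(M,P(\x))=0$ for all $M\in\md\Lambda$, $\x\in\L$ and $q>d$.
\end{lemma}

\begin{proof}
Write $\x=l\cc+\vec a$ with $a\in B$, and put $t_i:=p_i-1-a_i$. Compare row $t_i$ of $\Lambda_i$ with the column $P_i(a_i)$. In a position $s\le t_i$ both have the entry $\O$. In a position $s>t_i$ they have the entries $\O(-L_i)$ and $\O(L_i)$ respectively. So multiplying rows by columns gives an isomorphism of left $\Lambda$-modules
\[P(\x)\simeq\sHom_\O(e_t\Lambda,\O(l)).\]
The exact functor $\sHom_\O(e_t\Lambda,-)$ is right adjoint to $M\mapsto e_tM$. Hence $\Ext^q_\Lambda(M,P(\x))\simeq\Ext^q_\O(e_tM,\O(l))$, and (F2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Consider the objects $X\in\Db(\md\Lambda)$ such that the functor $\Hom(X,-[q])$ vanishes on $\md\Lambda$ for all large $q$. They form a triangulated subcategory, which contains every $P(\x)$ by Lemma \ref{ext}(a). By Proposition \ref{generate} it contains every module $M$.

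Suppose that $q>d$ and $\Ext^{q+1}_\Lambda(M,-)=0$. Then $\Ext^q_\Lambda(M,-)$ is right exact. By (F3), any $N\in\md\Lambda$ is a quotient of $\Lambda\otimes V$ for a finite sum $V$ of sheaves $\O(l)$. By \eqref{columns}, $\Lambda\otimes V$ is a sum of modules $P(\x)$. So Lemma \ref{injective} gives $\Ext^q_\Lambda(M,N)=0$. Descending induction on $q$ now shows that $\Ext^q_\Lambda(M,-)=0$ for all $q>d$.

On the other hand, $\Ext^d_\Lambda(P((d+1)\cc),P)\simeq H^d(\O(-d-1))\ne0$.
\end{proof}

\section{The correspondence between GL orders and GL projective spaces}

This section is not needed for Theorem \ref{main}. Let $S:=k[T_0,\dots,T_d]$ be the coordinate ring of $\P^d$, and let
\[R:=S[X_1,\dots,X_n]/(X_i^{p_i}-\ell_i\mid1\le i\le n),\]
graded by $\deg T_j=\cc$ and $\deg X_i=\x_i$. The category $\coh\X$ of coherent sheaves on the \emph{GL projective space} of type $(L_i,p_i)_i$ is the quotient of the category $\md^\L R$ of finitely generated $\L$-graded $R$-modules by the finite dimensional ones.

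We recall Serre's theorem \cite{Se} (see also \cite[II.5.15, Exercise II.5.9]{Ha}). For $F\in\coh\P^d$, the graded $S$-module $\Gamma(F):=\bigoplus_{l\ge0}H^0(F(l))$ is finitely generated, and the natural map $\widetilde{\Gamma(F)}\to F$ is invertible. For a finitely generated graded $S$-module $N$, the natural map $N_{\ge0}\to\Gamma(\widetilde N)$ has finite dimensional kernel and cokernel.

\begin{theorem}\label{equivalence}
There is an equivalence $\coh\X\simeq\md\Lambda$ which sends $R(\x)$ to $P(\x)$.
\end{theorem}

\begin{proof}
Define a $\Z$-graded $S$-algebra $A$, with matrix multiplication, by
\[A_l:=(R_{\vec r-\vec s+l\cc})_{r,s\in B}.\]
Each element of $\L$ is uniquely of the form $\vec r+l\cc$. So an $\L$-graded $R$-module $M$ and a $\Z$-graded $A$-module $N$ are the same data, under the rule $e_rN_l=M_{\vec r+l\cc}$. The underlying $S$-module is unchanged, and both $R$ and $A$ are finite over $S$. Therefore $\md^\L R\simeq\md^\Z A$, and finite dimensional modules correspond.

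The monomials $X^r$ with $r\in B$ form an $S$-basis of $R$. In particular each $X_i$ is a non-zero-divisor, since $X_i^{p_i}=\ell_i$. After inverting the $X_i$, we can write the $(r,s)$-entry of $A$ as
\[X^{r-s}\Bigl(\prod_{i\,:\,r_i<s_i}\ell_i\Bigr)S.\]
Dividing this entry by $X^{r-s}$, for all $r$ and $s$, respects multiplication. It identifies $A$ with the graded algebra of matrices over $S$ whose $(r,s)$-entry is divisible by $\prod_{r_i<s_i}\ell_i$. Hence $A_{<0}=0$ and $\widetilde A=\Lambda$.

Thus $N\mapsto\widetilde N$ and $\Gamma$ are functors between $\md^\Z A$ and $\md\Lambda$. The first is exact and kills finite dimensional modules. The two natural maps in Serre's theorem are $\Lambda$-linear and $A$-linear respectively, and $N/N_{\ge0}$ is finite dimensional. So these functors induce mutually quasi-inverse equivalences between $\coh\X$ and $\md\Lambda$.

Finally, $R(l\cc-\vec s)$ corresponds to $Ae_s(l)$, whose sheaf is $P(l\cc-\vec s)$ by \eqref{columns}.
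\end{proof}

\section{Examples}

\begin{example}
Let $d=1$. The cokernels in \eqref{key}, for $\y=0$ and $1\le m\le p_i$, are the $p_i$ simple modules at the point $L_i$. They are the cokernels of the successive maps in
\[P\to P(\x_i)\to\cdots\to P((p_i-1)\x_i)\to P(\cc),\]
which is the $i$-th arm in the quiver of the canonical algebra $\End_\Lambda(T)$.
\end{example}

\begin{example}
Take four lines in $\P^2$, each of weight $2$. On $L_i$ the order $\Lambda'$ has three points of weight $2$. Its tilting bundle has five summands, indexed by $\y=0$, $\y=\cc$ and $\y=\x_j$ for $j\ne i$. The sequences \eqref{key} involve $P(\y)$, $P(\y+\x_i)$ and $P(\y+\cc)$. As $i$ varies, the degrees that occur are
\[0,\quad\x_i,\quad\cc,\quad\x_i+\x_j\ (i<j),\quad\cc+\x_i,\quad2\cc.\]
These are the degrees of all $17$ summands of $T$.
\end{example}

\end{document}
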